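\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{^{\perp\perp}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Algebras near a nest algebra]{Operator Algebras at Distance Less than One from a Nest Algebra}
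\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N$ be a nest on any Hilbert space, and let $\A$ be any norm closed algebra of operators on that space.
If $d(\A,\T(\N))<1$, then $\A$ is a nest algebra similar to $\T(\N)$.
If the distance is $\sin 2\alpha$ with $0\le\alpha<\frac\pi4$, then the two nests are exactly $\sin\alpha$ apart,
and this is the minimum of $\|S-I\|$ over all $S$ with $S\T(\N)S^{-1}=\A$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The perturbation theory of operator algebras begins with Kadison and Kastler \cite{KK}.
We use their distance in the form
\[
 d(\A,\B)=\max\Big\{\sup_{A\in\A,\ \|A\|\le1} d(A,\B),\ \sup_{B\in\B,\ \|B\|\le1} d(B,\A)\Big\}\le 1 .
\]
The distance $d(\M,\N)$ between two nests is the Hausdorff distance between their sets of projections.

Lance \cite{Lance} proved that sufficiently close nest algebras are similar.
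Davidson \cite{Dav_pert} found that only one of the two algebras has to be a nest algebra:
a norm closed algebra $\A$ for which $\gamma=d(\A,\T(\N))$ is small has the form $S\T(\N)S^{-1}$.
In \cite{DavNest}, this is obtained for $\gamma<\frac1{20}$, with $\|S-I\|<4\gamma$.
More recently, Davidson \cite{Dav_large} showed that two \emph{nest} algebras on a separable space with $d(\T(\M),\T(\N))<1$
satisfy $d(\M,\N)<1$, and that nests this close are similar.
His bound on $\|S-I\|$ is $2d(\M,\N)$ when $d(\M,\N)<\frac12$, and $2+\ep$ otherwise.

We prove that distance less than 1 suffices for an arbitrary norm closed algebra on an arbitrary Hilbert space, and we find the exact constants.

\begin{thm}\label{T:main}
Let $\N$ be a nest on a Hilbert space $H$, and let $\A$ be a norm closed subalgebra of $\B(H)$ with $d(\A,\T(\N))<1$.
Write this distance as $\sin2\alpha$, where $0\le\alpha<\frac\pi4$.
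Then $\A=\T(\M)$ for a nest $\M$, and
\[
 d(\M,\N)=\min\big\{\|S-I\| : S\T(\N)S^{-1}=\A\big\}=\sin\alpha .
\]
\end{thm}

Sections \ref{S:proj}--\ref{S:algs} are elementary. They give the constants, and show that the weak-$*$ closure of $\A$ is a nest algebra $\T(\M)$.
It is harder to show that $\A$ is all of $\T(\M)$.
For small distances this follows from the Riesz lemma, but for large ones the triangle inequality says nothing about $d(\A,\T(\M))$.
In Section~\ref{S:dual} we apply the weak-$*$ result inside $\B(H)^{**}$.
This leads in Section~\ref{S:corners} to idempotents $E_i\in\A$ with $E_i\T(\M)E_j\subset\A$.
In Section~\ref{S:ideals} we show that they lie in no proper ideal of $\A$.

For small perturbations of other nonself-adjoint algebras, see Pitts \cite{Pitts} and Roydor \cite{Roydor}.
For von Neumann algebras, see the recent preprint \cite{OAI}.
Our proof relies on the paving theorem of Marcus, Spielman and Srivastava \cite{MSS},
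which Orr \cite{Orr} applied earlier to the ideal theory of nest algebras.

\medskip
A nest $\N$ is a complete chain of closed subspaces containing $\{0\}$ and $H$, and $\T(\N)$ is the algebra of operators leaving them invariant.
It has no other invariant subspaces. Put $N_-=\bigvee\{N'\in\N:N'<N\}$. The nonzero spaces $N\ominus N_-$ are the atoms.
We write $\mathcal X\subset_\gamma\mathcal Y$ if each $X\in\mathcal X$ is within $\gamma\|X\|$ of an element of $\mathcal Y$.
The following results are used; the first three can be found in \cite{DavNest}.

\smallskip
\emph{The distance formula} \cite{Arv}.
We have $d(X,\T(\N))=\sup_N\|P_N^\perp XP_N\|$, and the distance is attained.
Suppose that $K$ and $K'$ carry increasing families of projections $(L_t)$ and $(L'_t)$ with the same totally ordered index set.
Call $X:K\to K'$ \emph{$\ep$-triangular} if $\|L_t'^\perp XL_t\|\le\ep$ for all $t$, and \emph{triangular} if this holds with $\ep=0$.
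The formula for the chain $(L'_t\oplus L_t)$ shows that an $\ep$-triangular operator is within $\ep$ of a triangular one.

\smallskip
\emph{The density theorem} \cite{Erdos}.
The rank one operators in $\T(\N)$ span a weak-$*$ dense subspace.
They are the operators $\xi\eta^*$ with $\xi\in N$ and $\eta\perp N_-$ for some $N\in\N$.

\smallskip
\emph{The Similarity theorem} \cite{Dav_sim}.
We need only this case: an order isomorphism between nests without atoms on separable spaces is implemented by invertible operators arbitrarily close to unitaries.

\smallskip
\emph{The paving theorem} \cite{MSS}.
Let $\Pi_\sigma$ be the projection of $\ell^2(\bI)$ onto $\ell^2(\sigma)$.
If $X\in\B(\ell^2(\bI))$ has zero diagonal and $\ep>0$, then $\bI$ has a finite partition into sets $\sigma$ with $\|\Pi_\sigma X\Pi_\sigma\|<\ep$.
For an arbitrary set $\bI$, this follows from the uniform matrix version by compactness.

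\smallskip
We refer to the following standard fact as \emph{iteration}.
Let $\Phi:\mathcal X\to\mathcal Y$ be a bounded linear map of Banach spaces and let $\kappa<1$.
If every $y$ admits an $x$ with $\|x\|\le C\|y\|$ and $\|\Phi x-y\|\le\kappa\|y\|$,
then every $y$ has a preimage of norm at most $C\|y\|/(1-\kappa)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projections and idempotents}\label{S:proj}

For closed subspaces $M$ and $N$, put
\[
 d(M,N)=\|P_M-P_N\|=\max\{\|P_M^\perp P_N\|,\|P_N^\perp P_M\|\};
\]
see \cite[Proposition 2.4]{Dav_large}.
If $d(M,N)<1$, then $P_N$ maps $M$ bijectively onto $N$, so $H$ is the algebraic direct sum of $M$ and $N^\perp$.

\begin{lem}\label{L:order}
Suppose that $d(M,N)<1$ and $d(M',N')<1$. If $N\subset N'$ and $M'\subset M$, then $M=M'$ and $N=N'$.
\end{lem}

\begin{proof}
We have $H=M'+N'^\perp$, where $M'\subset M$, $N'^\perp\subset N^\perp$ and $M\cap N^\perp=\{0\}$.
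\end{proof}

\begin{lem}\label{L:riesz}
Let $P=P_N$ and $J=2P-I$, and suppose that $\|A-J\|\le\gamma<1$.
Let $E$ be the Riesz idempotent of $A$ for the right half plane.
Then $E$ and $I$ belong to every norm closed algebra containing $A$.
Both $d(\ran E,N)$ and $d(\ker E,N^\perp)$ are at most $c_\gamma:=\frac12\sqrt{1+\gamma}<\frac1{\sqrt2}$.
\end{lem}

\begin{proof}
The spectrum of $A$ lies in the discs of radius $\gamma$ about $\pm1$.
By Runge's theorem, $E$ and $I$ are limits of polynomials in $A$ without constant term.

Let $x\in\ran E$ be a unit vector and put $x_t=e^{-tA}x$ for $t\ge0$.
Then $x_t\to0$ and $\|x_t\|\ge e^{-2t}$. Since $\operatorname{Re}JA\ge(1-\gamma)I$,
\[
 1-2\|P^\perp x\|^2=\ip{Jx,x}=2\int_0^\infty\operatorname{Re}\ip{JAx_t,x_t}\,dt\ge\frac{1-\gamma}2 .
\]
Thus $P^\perp$ has norm at most $c_\gamma$ on $\ran E$, and likewise on $\ran E^*=(\ker E)^\perp$.
Replacing $A,J$ by $-A,-J$ shows that $P$ has norm at most $c_\gamma$ on $\ker E$ and on $\ker E^*=(\ran E)^\perp$.
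\end{proof}

The next proof moves $\ker E$ towards $N^\perp$ by invertible elements of the algebra.
The direction of motion is an operator version of the matrix in \cite[Example 4.5]{Dav_large}.

\begin{thm}\label{T:corner}
Let $P=P_N$, and let $\A$ be a norm closed algebra such that
\[
 \bC P+\bC P^\perp+P\B(H)P^\perp\subset_\gamma\A,\qquad\gamma<1 .
\]
Choose $A\in\A$ with $\|A-(2P-I)\|\le\gamma$, and let $M=\ran E$, with $E$ as in Lemma~\ref{L:riesz}.
Then $\A$ contains $I$, $P_M$ and $P_M\B(H)P_M^\perp$.
\end{thm}

\begin{proof}
Let $\mathcal Z$ be the set of $Z\in\B(N^\perp,N)$ with $\|Z\|<1$ whose graph $\{Zy+y:y\in N^\perp\}$ equals $g\ker E$ for some invertible element $g$ of $\A$.
By Lemma~\ref{L:riesz}, $\ker E$ is such a graph. We claim that $a_0=\inf\{\|Z\|:Z\in\mathcal Z\}$ is $0$.

Suppose that $a_0>0$. Take $Z\in\mathcal Z$ and put $a=\|Z\|$. On $N\oplus N^\perp$, define
\[
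 T=\begin{bmatrix}-a&-(1-a^2)a^{-1}Z\\0&a\end{bmatrix},
 \quad\text{so that}\quad
 \begin{bmatrix}I&-Z\end{bmatrix}T\begin{bmatrix}Z\\I\end{bmatrix}=-\frac{1+a^2}a\,Z .
\]
The scalar matrix $\left[\begin{smallmatrix}a&1-a^2\\0&a\end{smallmatrix}\right]$ has norm 1, so $\|T\|\le1$.
Pick $B\in\A$ with $\|B-T\|\le\gamma$.
For $0<t<\frac18$, the operator $I+tB$ is invertible in $\A$ and carries the graph of $Z$ onto the graph of
\begin{align*}
 Z_t&=\big(Z+t(B_{11}Z+B_{12})\big)\big(I+t(B_{21}Z+B_{22})\big)^{-1}\\
 &=Z+t\begin{bmatrix}I&-Z\end{bmatrix}B\begin{bmatrix}Z\\I\end{bmatrix}+O(t^2),
\end{align*}
where the implied constant is absolute. The row and the column each have norm $\sqrt{1+a^2}$. So if also $t\le a_0/2$,
\[
 \|Z_t\|\le a-t(1+a^2)+t\gamma(1+a^2)+O(t^2)\le a-t(1-\gamma)+O(t^2).
\]
A fixed small $t$ therefore lowers the norm of every $Z\in\mathcal Z$ by a fixed amount. This contradiction proves the claim.

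Consequently there is an idempotent $F=gEg^{-1}\in\A$ whose kernel $K$ satisfies $2d(K,N^\perp)+\gamma<1$.
If $Y=P_K^\perp YP_K$, then comparison with $PYP^\perp$ shows that $Y$ is within $(2d(K,N^\perp)+\gamma)\|Y\|$ of $\A$.
By iteration, $P_K^\perp\A P_K=P_K^\perp\B(H)P_K$.
As $F=FP_K^\perp$ and $I-F=P_K(I-F)$, we get
\[
 F\B(H)(I-F)=F\A(I-F)\subset\A .
\]
Conjugating by $g^{-1}$, we see that $\A$ contains $E\B(H)(I-E)=P_M\B(H)P_M^\perp$.
Finally, $P_M=E-P_MEP_M^\perp\in\A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Similarity of close nests}

The following is the sharp form of \cite[Theorem 3.1 and Corollary 3.2]{Dav_large}.

\begin{thm}\label{T:nests}
If $\M$ and $\N$ are nests on $H$ with $d(\M,\N)<1$, then they are similar, and
\[
 d(\M,\N)=\min\{\|S-I\|:S\text{ is invertible and }S\N=\M\}.
\]
\end{thm}

\begin{proof}
Put $s=d(\M,\N)$. By Lemma~\ref{L:order}, each element of either nest is at distance less than 1 from exactly one element of the other,
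and the resulting bijection $\theta:\N\to\M$ preserves order. Necessarily $d(\theta(N),N)\le s$.
So $I$ is $s$-triangular from $(P_N)$ to $(P_{\theta(N)})$.
Hence there is an $S$ with $\|S-I\|\le s$ and $SN\subset\theta(N)$ for all $N$.
Both $S$ and its compression to $N$ are invertible. The latter gives $SN+N^\perp=H$.
Since $\theta(N)\cap N^\perp=\{0\}$, we obtain $SN=\theta(N)$.

Conversely, let $S$ be invertible with $SN=M$. Then $S^*M^\perp=N^\perp$.
Thus $P_M^\perp P_N=P_M^\perp(I-S)P_N$ and $P_NP_M^\perp=P_N(I-S^*)P_M^\perp$ have norm at most $\|S-I\|$.
If $\|S-I\|<1$, then as above $P_N$ maps $M$ bijectively onto $N$.
So $M$ is the graph of a bounded operator on $N$, and $d(M,N)<1$.
By \cite[Proposition 2.4]{Dav_large}, $d(M,N)=\|P_M^\perp P_N\|\le\|S-I\|$.
Therefore $S\N=\M$ implies $d(\M,\N)\le\|S-I\|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance to a nest algebra}\label{S:algs}

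\begin{thm}\label{T:weak}
Let $\A$ be a norm closed algebra with $d(\A,\T(\N))<1$.
Then $I\in\A$, and the weak-$*$ closure of $\A$ is $\T(\M)$ for a nest $\M$ with $d(\M,\N)<1/\sqrt2$.
Every norm closed algebra $\B\supset\A$ with $d(\B,\T(\N))<1$ has the same weak-$*$ closure.
\end{thm}

\begin{proof}
Fix $\gamma$ with $d(\A,\T(\N))<\gamma<1$.
For each $N\in\N$, let $M=\theta(N)$ be a subspace provided by Theorem~\ref{T:corner}. Then $d(M,N)\le c_\gamma$.

We first show that $M$ is invariant for $\A$.
Otherwise there are $B\in\A$, $m\in M$ and $n\in M^\perp$ with $\ip{Bm,n}\ne0$.
Put $U=M+\bC Bm$ and $V=M^\perp+\bC B^*n$.
Multiplying the rank one operators in $P_M\B(H)P_M^\perp$ by $B$ on one or both sides, we see that $\xi\eta^*\in\A$ for all $\xi\in U$ and $\eta\in V$.
Since $U\supsetneq M$ and $H=M+N^\perp$, there is a unit vector $\xi\in U\cap N^\perp$.
Similarly there is a unit vector $\eta\in V\cap N$.
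Then $d(\xi\eta^*,\T(\N))=1$, a contradiction.

An invariant subspace of $\A$ which is not contained in $M$ must contain $M$, because $P_M\B(H)P_M^\perp\subset\A$.
So $\M=\theta(\N)$ is a chain, and $\theta$ is strictly increasing by Lemma~\ref{L:order}.
If $N=\bigvee N_i$, then $M'=\bigvee\theta(N_i)$ lies in $\theta(N)$, and $d(M',N)\le c_\gamma$ by taking strong limits.
Hence $M'=\theta(N)$ by Lemma~\ref{L:order}. Intersections are handled in the same way.
Thus $\M$ is a nest, $d(\M,\N)\le c_\gamma$ and $\A\subset\T(\M)$.

By the density theorem, it suffices to show that $P_M\B(H)P_{M_-}^\perp\subset\A$ for $M=\theta(N)$.
In view of Theorem~\ref{T:corner}, we need only consider $X=\Delta X\Delta$, where $\Delta=P_M-P_{M_-}\in\A$.
Now put $U=M\cap N_-^\perp$ and $V=N\cap M_-^\perp$. As $M_-=\theta(N_-)$, we have
\[
 M=M_-+U\quad\text{and}\quad M_-^\perp=M^\perp+V .
\]
Since $P_V\B(H)P_U\subset\T(\N)$, iteration gives $B\in\A$ with $P_V(B-X)P_U=0$.
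As $B-X\in\T(\M)$, the displayed decompositions yield $P_{M_-}^\perp(B-X)P_M=0$. So $X=\Delta B\Delta\in\A$.

For the last statement, take $\gamma>d(\B,\T(\N))$ as well. The subspaces $\theta(N)$ chosen for $\A$ then serve for $\B$.
\end{proof}

We can now compute the distance between any two nest algebras.
Lance \cite{Lance} gave the upper bound $2d(\M,\N)$, and the lower bound for nests in $\bC^2$ appears in \cite[Section 4]{Dav_large}.

\begin{thm}\label{T:formula}
Let $\M$ and $\N$ be nests with $d(\M,\N)=\sin\alpha$, where $0\le\alpha\le\frac\pi2$. Then
\[
 d(\T(\M),\T(\N))=\begin{cases}\sin2\alpha&\text{if }\alpha<\pi/4,\\1&\text{if }\alpha\ge\pi/4.\end{cases}
\]
\end{thm}

\begin{proof}
The second case follows from Theorem~\ref{T:weak} with $\A=\T(\M)$.
Let $\alpha<\frac\pi4$, and put $P=P_N$ and $Q=P_{\theta(N)}$, with $\theta$ as in the proof of Theorem~\ref{T:nests}.

Take a contraction $T\in\T(\M)$ and unit vectors $x\in N$ and $y\in N^\perp$.
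Write $\|Q^\perp Tx\|=\sin\beta$ and $\|Qy\|=\sin\beta'$.
Since $\|Q^\perp Tx\|\le\|Q^\perp x\|$, we may take $\beta,\beta'\in[0,\alpha]$. Then
\[
 |\ip{Tx,y}|\le\cos\beta\sin\beta'+\sin\beta\cos\beta'\le\sin2\alpha .
\]
The distance formula and symmetry give the upper bound.

For the lower bound, let $h=PQ^\perp P$ and $\|Q^\perp P\|=\sin\beta$. Then $\sin^2\beta$ is in the spectrum of $h$, so
\[
 d(2Q-I,\T(\N))^2\ge\|P^\perp(2Q-I)P\|^2=4\|h-h^2\|\ge\sin^22\beta .
\]
Do the same with the nests interchanged, and take the supremum over $N$.
\end{proof}

This proves Theorem~\ref{T:main} when $\A$ is weak-$*$ closed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The second dual}\label{S:dual}

From now on, $\A$, $\N$ and $\M$ are as in Theorem~\ref{T:weak}.
By Theorem~\ref{T:formula}, we can fix $\gamma<1$ which is strictly larger than both $d(\A,\T(\N))$ and $d(\T(\M),\T(\N))$.
Index the nests as $N_t$ and $M_t=\theta(N_t)$, where $t$ runs over a copy $\Lambda$ of the ordered set $\N$.
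Their projections are $P_t$ and $Q_t$ respectively.
The columns of an operator $x\in\B(\ell^2(\bI),H)$ are denoted by $x_k$, $k\in\bI$.

Triangular truncation is unbounded, but the following substitute holds for every nest.
It is an analogue of the $L^2$ density of $A+\bar A$ for a logmodular algebra $A$ \cite{Hoffman}.

\begin{lem}\label{L:split}
Let $x\in\B(\ell^2(\bI),H)$, let $t_k\in\Lambda$ for $k\in\bI$, and let $\ep>0$.
There are $x',x''\in\B(\ell^2(\bI),H)$ with $x'_k\in N_{t_k}$, $x''_k\perp N_{t_k}$ and $\|x_k-x'_k-x''_k\|\le\ep$ for all $k$.
\end{lem}

\begin{proof}
Assume that $\|x\|\le1$. It suffices to treat finite $\bI$ with bounds on $\|x'\|$ and $\|x''\|$ depending only on $\ep$, and then to take weak operator cluster points.
So let $\bI=\{1,\dots,n\}$ and $t_1\le\dots\le t_n$.
On $H\oplus\bC^n$, consider the finite chain of subspaces $N_{t_k}\oplus\bC^{k-1}$ and $N_{t_k}\oplus\bC^k$.
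Each basis vector $e_k$ of $\bC^n$ spans an atom of this chain.

Let $b=\left[\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right]$ and $0<\tau<1$.
Block Cholesky factorization gives $I+\tau b=g^*g$, where $g$ and $g^{-1}$ are upper triangular with positive diagonal blocks.
Then $\|g\|^2\le1+\tau$, $\|g^{-1}\|^2\le(1-\tau)^{-1}$ and $\ip{g^{-1}e_k,e_k}=\ip{ge_k,e_k}^{-1}$. Hence
\[
 \|g^{-1}e_k-e_k\|^2\le(1-\tau)^{-1}-2(1+\tau)^{-1/2}+1\le\ep^2
\]
for a suitable $\tau=\tau(\ep)$.
Put $x'=-\tau^{-1}P_Hg^{-1}|_{\bC^n}$ and $x''=\tau^{-1}P_Hg^*|_{\bC^n}$. Their columns lie in the required subspaces.
Since $g^*-g^{-1}=\tau bg^{-1}$, we have $x'_k+x''_k-x_k=P_Hb(g^{-1}e_k-e_k)$.
\end{proof}

Let $(f_k)_{k\in\bI}$ be an orthonormal family in $H$, and let $\omega$ be an ultrafilter on $\bI$.
For $x\in\B(\ell^2(\bI),H)$, let $[x]$ be the class of $(x_k)$ in the Hilbert space ultrapower of $H$ along $\omega$.
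Let $H_\omega$ be the closure of the set of these classes.
It is the GNS space of the state $\rho(X)=\lim_\omega\ip{Xf_k,f_k}$ of $\B(H)$, with cyclic vector $[f]$.
The paving theorem gives
\begin{equation}\label{E:pave}
 \inf_{\sigma\in\omega}\big\|\Pi_\sigma y^*x\Pi_\sigma-\ip{[x],[y]}\Pi_\sigma\big\|=0
 \qquad\text{for }x,y\in\B(\ell^2(\bI),H).
\end{equation}
The projections $f\Pi_\sigma f^*$, $\sigma\in\omega$, decrease to a projection $p_\omega\in\B(H)^{**}$ with $\rho(p_\omega)=1$.
By \eqref{E:pave}, $p_\omega Xp_\omega=\rho(X)p_\omega$ for $X\in\B(H)$, so $p_\omega$ is minimal.
If $z_\omega$ is its central support, the GNS representation identifies $z_\omega\B(H)^{**}$ with $\B(H_\omega)$. With this identification,
\begin{equation}\label{E:rankone}
 x\Pi_\sigma y^*\longrightarrow(xf^*)p_\omega(fy^*)=[x][y]^*\qquad\text{weak-$*$ in }\B(H)^{**}.
\end{equation}

For $\bt=(t_k)\in\Lambda^\bI$, the family $(P_{t_k})$ defines a projection on the ultrapower.
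By Lemma~\ref{L:split}, it restricts to a projection $P_\bt$ on $H_\omega$, and
\begin{equation}\label{E:ranges}
 \ran P_\bt=\overline{\{[x]:x_k\in N_{t_k}\text{ for all }k\}},\qquad
 \ker P_\bt=\overline{\{[x]:x_k\perp N_{t_k}\text{ for all }k\}} .
\end{equation}
These projections form a chain, because $\omega$ is an ultrafilter.
The same statements hold for the projections $Q_\bt$ obtained from $\M$.
We write $\mathcal X\pp$ for the weak-$*$ closure in $\B(H)^{**}$ of a subspace $\mathcal X\subset\B(H)$.

\begin{prop}\label{P:local}
We have $z_\omega\T(\M)\pp\subset\A\pp$.
\end{prop}

\begin{proof}
Write $z=z_\omega$, and let $\T_\omega\subset\B(H_\omega)$ be the nest algebra of the chain $\{P_\bt\}$.
Clearly $z\T(\N)\pp\subset\T_\omega$. We claim that $\T_\omega\subset\T(\N)\pp$.

By the density theorem, it is enough to consider $\xi\eta^*\in\T_\omega$, where $\xi$ is represented by unit vectors $\xi_k$.
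Given $0<\ep<1$, let $t_k$ be the least $t$ with $\|P_t^\perp\xi_k\|\le\ep$, and define $s_k$ by $N_{s_k}=(N_{t_k})_-$.
Then $\|P_{s_k}^\perp\xi_k\|\ge\ep$, so $P_\bs^\perp\xi\ne0$. As $P_\bs^\perp\xi\eta^*P_\bs=0$, we get $P_\bs\eta=0$.
By \eqref{E:ranges}, $(P_\bt\xi)\eta^*$ is a norm limit of operators $[x][y]^*$ with $x_k\in N_{t_k}$ and $y_k\perp N_{s_k}$.
For these, $x\Pi_\sigma y^*=\sum_{k\in\sigma}x_ky_k^*\in\T(\N)$. So $(P_\bt\xi)\eta^*\in\T(\N)\pp$ by \eqref{E:rankone}.
Since $\|\xi-P_\bt\xi\|\le\ep$, the claim follows.

In particular $z\in\T(\N)\pp$ and $z\T(\N)\pp=\T_\omega$.
The relation $\subset_\gamma$ passes to second duals by the theorems of Goldstine and Alaoglu.
So some element of $\A\pp$ is within $\gamma$ of $2z-I$.
Since $z$ is central, the Riesz idempotent of this element is $z$. Hence $z\in\A\pp$.
Thus $z\A\pp\subset z\T(\M)\pp$ are weak-$*$ closed subalgebras of $\B(H_\omega)$, both at distance at most $\gamma$ from $\T_\omega$.
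They are equal by Theorem~\ref{T:weak}.
\end{proof}

\begin{cor}\label{C:local}
Let $x,y\in\B(\ell^2(\bI),H)$ satisfy $x_ky_k^*\in\T(\M)$ for all $k$, and let $\ep>0$.
Then $\bI$ has a finite partition such that for each piece $\sigma$, there is a diagonal operator $c$ with $\Pi_\sigma\le c\le I$ and $d(xcy^*,\A)<\ep$.
\end{cor}

\begin{proof}
Fix $\omega$. By \eqref{E:rankone} and Proposition~\ref{P:local}, the net $(x\Pi_\sigma y^*)_{\sigma\in\omega}$ tends weakly to $0$ in $\B(H)/\A$.
By Mazur's theorem, a convex combination $c$ of the $\Pi_\sigma$ has $d(xcy^*,\A)<\ep$. This $c$ equals $1$ on a set in $\omega$.
By compactness of $\beta\bI$, finitely many of the sets so obtained cover $\bI$. Make them disjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corners}\label{S:corners}

Write $H_\N$ and $H_\M$ for $H$ equipped with $(P_t)$ and $(Q_t)$ respectively.
A \emph{part} is a closed subspace $K$ reducing every $P_t$, equipped with $L_t=P_t|_K$.
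Let $H_a$ be the closed span of the atoms of $\N$, and put $H_c=H_a^\perp$.
Every part splits as $(K\cap H_a)\oplus(K\cap H_c)$.
The part generated by one vector $\xi$ is separable, because $\|P_t\xi-P_s\xi\|^2=\big|\|P_t\xi\|^2-\|P_s\xi\|^2\big|$.
So every part is a direct sum of separable parts.

The first lemma lets us apply paving in the absence of atoms.
Its use of quasicentral approximate units \cite{Arv_ext} follows the proofs of Andersen's theorem \cite{Andersen} given in \cite{Arv_pert,DavNest}.

\begin{lem}\label{L:sample}
Let $K$ be a part. There are a set $\bI$, elements $s_k<t_k$ of $\Lambda$ for $k\in\bI$, and isometries $f^0,f^1,f^2:\ell^2(\bI)\to K$ with the following properties.
\begin{enumerate}
\item Each $f^j_k$ lies in $(L_{t_k}-L_{s_k})K$, and $f^0_kf^{1*}_k$ and $f^1_kf^{2*}_k$ are triangular.
\item For every partition $\bI=\sigma_1\cup\dots\cup\sigma_r$ and $\ep>0$, there are parts $K_i$ with $K=K_1\oplus\dots\oplus K_r$
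and isometries $w_i:K_i\to\ell^2(\sigma_i)$ such that for all $t$,
\[
 \|\Pi_{\{k:\,t_k>t\}}w_iL_t\|\le\ep\quad\text{and}\quad\|\Pi_{\{k:\,s_k<t\}}w_iL_t^\perp\|\le\ep .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The statement passes to direct sums.
If $K\subset H_a$, let $f^0=f^1=f^2$ be given by an orthonormal basis of $K$ whose $k$th vector lies in an atom $N_{t_k}\ominus N_{s_k}$.
Then $K_i=f^0\ell^2(\sigma_i)$ and $w_i=f^{0*}|_{K_i}$ satisfy (2) with $\ep=0$.

Now let $K\subset H_c$ be separable and nonzero. Fix a faithful normal state $\psi$ on $\B(K)$.
Then $h(t)=\psi(L_t)$ maps $\Lambda$ onto $[0,1]$, and $L_t=\sE[0,h(t)]$ for a nonatomic spectral measure $\sE$.
For each dyadic rational $q$, choose $t(q)$ with $h(t(q))=q$.
Let $\bI$ consist of the pairs $k=(D,m)$, where $D=[q,q')$ is a dyadic interval and $m\in\bN$. Put $s_k=t(q)$ and $t_k=t(q')$.
The range of $\sE$ on any interval is infinite dimensional.
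So we can inductively choose orthonormal vectors $f^j_k$ supported on the $(j+1)$st quarter of $D$. This gives (1).

Given a partition, assign to each $D$ a colour $i$ such that $\sigma_i\cap(\{D\}\times\bN)$ is infinite.
Each point of $[0,1)$ lies in arbitrarily short intervals of some one colour.
Let $\Omega_i$ be the Borel set on which the least such colour is $i$, and put $K_i=\sE(\Omega_i)K$. We now work on $K_i$.

There are positive finite rank operators $G_n$, $n\ge1$, with
\[
 \sum_nG_n^2=I\quad\text{and}\quad\sum_n\sup_t\|[G_n,L_t]\|<\ep/2 .
\]
Indeed, let finite rank projections $F_n$ increase to $I$.
The functions $a\mapsto[F_n,\sE[0,a]]$ form a bounded sequence in $C([0,1],\mathcal K(K_i))$ which is weakly null at each point, and hence is weakly null.
Convex combinations of successive blocks give $F'_n\uparrow I$ whose commutators tend uniformly to $0$ as fast as we please.
Take $G_n=(F'_n-F'_{n-1})^{1/2}$, where $F'_0=0$, and approximate the square root by polynomials.

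Since $G_n$ has finite rank, there is $\ell_n>0$ such that $\|\sE(D)G_n\|<2^{-n-1}\ep$ whenever $|D|\le\ell_n$.
The maximal dyadic intervals of colour $i$ and length at most $\ell_n$ form a disjoint cover $\mathcal P_n$ of $\Omega_i$.
Choose isometries $V_n:K_i\to\ell^2(\sigma_i)$ with pairwise orthogonal ranges,
such that $V_n$ maps $\sE(D)K_i$ into $\ell^2(\{D\}\times\bN)$ for each $D\in\mathcal P_n$.
Then $w_i=\sum_nV_nG_n$ is an isometry.

If $D=[q,q')\in\mathcal P_n$ and $\Pi_{\{k:\,t_k>t\}}V_nL_t\sE(D)\ne0$, then $q<h(t)\le q'$. This holds for at most one $D\in\mathcal P_n$. Hence
\[
 \|\Pi_{\{k:\,t_k>t\}}w_iL_t\|\le\sum_n\|[G_n,L_t]\|+\sum_n\sup_{D\in\mathcal P_n}\|\sE(D)G_n\|\le\ep .
\]
The second estimate is proved in the same way, with the condition $q\le h(t)<q'$.
\end{proof}

\begin{rem}\label{R:tri}
Property (2) is used as follows. Let $x:\ell^2(\sigma_i)\to K'$ be bounded, where $K'$ carries $(L'_t)$.
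If $x_k\in L'_{t_k}K'$ for all $k$, then $xw_i$ is $\ep\|x\|$-triangular.
If $L'_{s_k}x_k=0$ for all $k$, then $(xw_i)^*$ is $\ep\|x\|$-triangular.
\end{rem}

An \emph{$\ep$-chart} on a part $K$ is a triple $(u,v,\lambda)$, with $u,v\in\B(K,H)$ and $1\le\lambda\le2$,
such that $u^*u$, $v^*v$ and $\lambda v^*u$ are within $\ep$ of $I_K$, and the four maps
\[
 u:K\to H_\M,\qquad v^*:H_\M\to K,\qquad v:K\to H_\N,\qquad u^*:H_\N\to K
\]
are $\ep$-triangular. We denote triangular operators within $\ep$ of these by $u_0$, $v_0^*$, $v_1$ and $u_1^*$ respectively.
In the rest of this section $\ep<1$, the letter $C$ stands for constants depending only on $\gamma$, and $X\approx Y$ means $\|X-Y\|\le C\ep$.
In particular, no constant depends on the size of a partition.

\begin{lem}\label{L:charts}
For every $\ep>0$, the space $H$ is a finite direct sum of parts which carry $\ep$-charts.
\end{lem}

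\begin{proof}
Apply Lemma~\ref{L:sample} to $H$. Put $f=f^1$ and fix an ultrafilter $\omega$ on $\bI$.
The unit vector $[f]\in H_\omega$ lies in the range of $P_\bt-P_\bs$.
Both $\|P_\bt-Q_\bt\|$ and $\|P_\bs-Q_\bs\|$ are at most $1/\sqrt2$.
So there are $\xi\in\ran Q_\bt$ and $\eta\in\ker Q_\bs$, with norms in $[1,\sqrt2]$, such that $P_\bt\xi=[f]=P_\bs^\perp\eta$. Then
\[
 \xi=[f]+P_\bt^\perp\xi\in\ker P_\bs,\qquad\eta=[f]+P_\bs\eta\in\ran P_\bt,\qquad\ip{\xi,\eta}=1 .
\]
Put $\lambda=\|\xi\|\,\|\eta\|$. By \eqref{E:ranges}, there are bounded operators $x,x',y,y'$ with
\[
 x_k\in M_{t_k},\qquad x'_k\perp N_{s_k},\qquad y_k\in N_{t_k},\qquad y'_k\perp M_{s_k},
\]
such that $[x]$ and $[x']$ are within $\ep$ of $\xi/\|\xi\|$, while $[y]$ and $[y']$ are within $\ep$ of $\eta/\|\eta\|$.
By \eqref{E:pave}, there is $\sigma\in\omega$ such that their restrictions to $\ell^2(\sigma)$ satisfy
\[
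 x\approx x',\qquad y\approx y',\qquad x^*x\approx y^*y\approx\lambda y^*x\approx I .
\]
By compactness of $\beta\bI$, we can partition $\bI$ into finitely many sets $\sigma_i$, each with such data.
Take $K_i$ and $w_i$ from Lemma~\ref{L:sample}(2).
By Remark~\ref{R:tri}, $(xw_i,yw_i,\lambda)$ is a $C\ep$-chart on $K_i$. As $\ep$ was arbitrary, this suffices.
\end{proof}

\begin{lem}\label{L:onto}
The following hold when $\ep$ is small enough in terms of $\gamma$.
Let $(u,v,\lambda)$ and $(u',v',\lambda')$ be $\ep$-charts on $K$ and $K'$.
\begin{enumerate}
\item For each triangular $Y:K'\to K$, there is $A\in\A$ with $\|A\|\le C\|Y\|$ and $v_0^*Au'_0=Y$.
\item If $E,E'\in\A$ are idempotents within $\ep$ of $\lambda uv^*$ and $\lambda'u'v'^*$ respectively, then $E\T(\M)E'\subset\A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\A\subset\T(\M)$, the map $A\mapsto v_0^*Au_0'$ sends $\A$ into the triangular operators.
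If $Y$ is a triangular contraction, then $T=v_1Yu_1'^*$ lies in $\T(\N)$, has norm at most $1+C\ep$, and satisfies $v_0^*Tu_0'\approx Y$.
Choose $A\in\A$ with $\|A-T\|\le\gamma\|T\|$. Then $\|v_0^*Au_0'-Y\|\le\gamma+C\ep<1$, and iteration applies.

(2) Let $X=EXE'\in\T(\M)$ be a contraction. By (1), there is $A\in\A$ with $\|A\|\le C$ and $v_0^*Au_0'=v_0^*Xu_0'$. Then
\[
 EAE'\approx\lambda\lambda'u(v_0^*Au_0')v'^*=\lambda\lambda'u(v_0^*Xu_0')v'^*\approx EXE'=X .
\]
For small $\ep$, iteration gives $E\T(\M)E'=E\A E'\subset\A$.
\end{proof}

\begin{prop}\label{P:corners}
There are idempotents $E_1,\dots,E_n\in\A$ and operators $X_i,Y_i\in\T(\M)$ such that
\[
 E_i\T(\M)E_j\subset\A\quad\text{for all }i,j,\qquad\text{and}\qquad\sum_iX_iE_iY_i=I .
\]
\end{prop}

\begin{proof}
Take $\ep$ small and decompose $H$ by Lemma~\ref{L:charts}.
Let $K$ be one of the summands, with chart $(u,v,\lambda)$, and apply Lemma~\ref{L:sample} to $K$.
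Corollary~\ref{C:local} applies to both of the pairs $(u_0f^0,v_0f^1)$ and $(u_0f^1,v_0f^2)$.
Let $(\sigma_i)$ be a common refinement of the two partitions, and take $K_i$ and $w_i$ from Lemma~\ref{L:sample}(2).

Fix $i$. There are diagonal contractions $c_0,c_1$ equal to $1$ on $\sigma_i$, and $B_0,B_1\in\A$, with
\[
 B_0\approx uf^0c_0f^{1*}v^*\quad\text{and}\quad B_1\approx uf^1c_1f^{2*}v^* .
\]
The isometries $g_j=f^jw_i:K_i\to K$ and their adjoints are $\ep$-triangular.
So $g_2g_0^*$ is within $2\ep$ of a triangular operator, and Lemma~\ref{L:onto}(1) gives $A\in\A$ with $\|A\|\le C$ and $v^*Au\approx g_2g_0^*$. Therefore
\[
 B_1AB_0\approx uf^1c_1w_iw_i^*c_0f^{1*}v^*=(ug_1)(vg_1)^* .
\]
Now $(ug_1,vg_1,\lambda)$ is a $C\ep$-chart on $K_i$. Hence $B=\lambda B_1AB_0\in\A$ satisfies $\|B\|\le C$ and $B^2\approx B$.
The Riesz functional calculus yields an idempotent $E\in\A$ with $E\approx B$.

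Do this for every $K$ and $i$, and relabel.
Then $H$ is a finite direct sum of parts $K_i$, each with a $C\ep$-chart $(u,v,\lambda)$ and an idempotent $E_i\approx\lambda uv^*$ in $\A$.
If $\ep$ is small enough, Lemma~\ref{L:onto}(2) shows that $E_i\T(\M)E_j\subset\A$.

The triangular operator $v_0^*E_iu_0\approx\lambda^{-1}I_{K_i}$ has a triangular inverse $G_i$.
Let $\iota_i:K_i\to H_\N$ be the inclusion, and let $S$ be invertible with $SN_t=M_t$ for all $t$ (Theorem~\ref{T:nests}).
Then $X_i=S\iota_iG_iv_0^*$ and $Y_i=u_0\iota_i^*S^{-1}$ lie in $\T(\M)$, and $X_iE_iY_i=SP_{K_i}S^{-1}$. These operators sum to $I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ideals}\label{S:ideals}

Call a two-sided ideal $\J$ of $\A$ \emph{full} if $I$ is a finite sum $\sum X_iE_iY_i$ with $E_i\in\J$ and with $X_i,Y_i$ in the weak-$*$ closure $\T(\M)$ of $\A$.
It remains to show that a full ideal cannot be proper.

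A self-adjoint unitary $J\in\B(H)$ is \emph{admissible} if $d(J,\A)<\gamma$.
By the choice of $\gamma$, this holds whenever $d(J,\T(\N))$ is sufficiently small.
Let $\Sigma_J$ be the weak-$*$ compact set of states $\nu$ of $\B(H)$ which vanish on $J\J$.

\begin{lem}\label{L:small}
Let $\J$ be full and let $\ep>0$. There is an integer $r$ with the following property.
For every admissible $J$ and every isometry $f:\ell^2(\bI)\to H$, the set $\bI$ has a partition into $r$ possibly empty sets $\sigma$
such that $\nu(f\Pi_\sigma f^*)<\ep$ for all $\nu\in\Sigma_J$.
\end{lem}

\begin{proof}
First we allow $r$ to depend on $J$ and $f$.
Choose $A\in\A$ with $\|A-J\|\le\gamma$, and let $\omega$ be an ultrafilter on $\bI$. By Proposition~\ref{P:local},
\[
 z_\omega A=\sum_i(z_\omega X_i)E_i(z_\omega Y_i)A\in\J\pp .
\]
So $\nu(Jz_\omega A)=0$ for $\nu\in\Sigma_J$, and
\[
 \nu(z_\omega)=\nu\big(z_\omega J(J-A)\big)\le\gamma\,\nu(z_\omega).
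\]
Hence $\nu(p_\omega)=\nu(z_\omega)=0$.
The continuous functions $\nu\mapsto\nu(f\Pi_\sigma f^*)$, $\sigma\in\omega$, therefore decrease to $0$ on $\Sigma_J$.
By Dini's theorem, one of them is less than $\ep$ everywhere. Compactness of $\beta\bI$ gives a finite partition.

Suppose that there is no uniform $r$. Choose $J_n$ and $f_n:\ell^2(\bI_n)\to H$ for which $n$ sets do not suffice.
On $\tilde H=H\oplus H\oplus\cdots$, let $\tilde\A$ and $\tilde\J$ consist of the bounded block upper triangular operators whose diagonal blocks lie in $\A$ and $\J$ respectively.
The same construction applied to $\T(\N)$ gives a nest algebra.
Its distance from $\tilde\A$ is at most $\gamma$, since only the diagonal blocks need to be changed.
The ideal $\tilde\J$ of $\tilde\A$ is full, as one sees from the ampliations of $X_i$, $E_i$ and $Y_i$.
Also $\tilde J=\bigoplus J_n$ is within $\gamma$ of an element of $\tilde\A$.

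The first paragraph, applied to $\tilde J$ and $\bigoplus f_n$, gives a partition of $\bigsqcup\bI_n$ into some finite number $r$ of sets.
If $\nu\in\Sigma_{J_n}$, then the state $X\mapsto\nu(X_{nn})$ vanishes on $\tilde J\tilde\J$.
So $r$ sets suffice for every $n$, which is a contradiction.
\end{proof}

\begin{prop}\label{P:full}
Suppose that there is a sequence of isometries on $H_c$ which commute with every $P_t|_{H_c}$ and have pairwise orthogonal ranges.
Then $\A$ has no proper full ideal.
\end{prop}

\begin{proof}
Suppose that $\J$ is full and proper. Then $d(I,\J)=1$, so there is a state $\mu$ of $\B(H)$ vanishing on $\J$.
We let $\B(H)$ act on the GNS space of $\mu$, with cyclic vector $\xi$, and omit the representation from the notation. Put
\[
 W_1=\overline{\J\xi},\qquad W_2=\overline{\A\xi},\qquad W=W_2\ominus W_1,\qquad\delta=\sqrt{1-\gamma^2}.
\]
Then $W_1$ and $W_2$ are invariant for $\A$, $\J W_2\subset W_1$, and $\xi\in W$.

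\smallskip
\emph{Step 1: Schur complements.}
Let $J$ be admissible. Then $\|P_{W_j}^\perp JP_{W_j}\|\le\gamma$.
So the compression $J_j$ of $J$ to $W_j$ is self-adjoint and bounded below by $\delta$.
Define $\Gamma_J:W\to W_2$ and $\Theta(J)\in\B(W)$ by
\[
 \Gamma_Jw=w-J_1^{-1}P_{W_1}Jw\quad\text{and}\quad\Theta(J)=P_WJ\Gamma_J .
\]
Then $\|\Gamma_J\|\le2/\delta$ and $J\Gamma_JW\perp W_1$.
Thus $\Theta(J)=J_2\Gamma_J$ is bounded below by $\delta$.
Also $\Theta(J)=\Gamma_{J'}^*J_2\Gamma_J$ for every admissible $J'$. Hence $\Theta(J)$ is self-adjoint, and
\begin{equation}\label{E:schur}
 \ip{(\Theta(J')-\Theta(J))w,w'}=\ip{(J'-J)\Gamma_Jw,\Gamma_{J'}w'}\qquad\text{for }w,w'\in W .
\end{equation}
Call a projection $R\in\B(H)$ \emph{null} if $J=2R-I$ is admissible and $\Theta(J)\le0$. In that case $\Theta(J)\le-\delta I$.
Since $\Gamma_{\pm I}w=w$ and $\Theta(\pm I)=\pm I$, the projection $0$ is null.
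Fix $0<\ep<\delta^6/64$, so small that every self-adjoint unitary within $4\ep$ of $\T(\N)$ is admissible. We record three facts.

(a) \emph{If $R$ is null, then $\mu(I-R)\ge\delta^2/16$.} Indeed, \eqref{E:schur} with $J'=I$ gives
\[
 1\le2\ip{\Gamma_J\xi,(I-R)\xi}\le\tfrac4\delta\,\mu(I-R)^{1/2}.
\]

(b) \emph{Being null is preserved along norm continuous paths of projections $R$ with $2R-I$ admissible.}
This holds because $\Theta(2R-I)$ is then a continuous path of invertible self-adjoint operators.

(c) \emph{Let $R$ be null and $J=2R-I$. Let $q\le I-R$ be a projection such that $J+2q$ is admissible and $\nu(q)\le\ep$ for all $\nu\in\Sigma_J$. Then $R+q$ is null.}
To see this, let $\zeta$ be a unit vector in $\Gamma_JW$. Then $\J\zeta\subset W_1$ and $J\zeta\perp W_1$, so the vector state of $\zeta$ lies in $\Sigma_J$.
Hence $\|q\Gamma_J\|\le2\sqrt\ep/\delta$. By \eqref{E:schur}, $\|\Theta(J+2q)-\Theta(J)\|\le8\sqrt\ep/\delta^2<\delta$.

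\smallskip
\emph{Step 2: enlarging a null projection.}
Take $r$ from Lemma~\ref{L:small}.
Among the given isometries, choose $V$ whose range projection $Z$ satisfies $\mu(Z)<\delta^2/16$. If $H_c=\{0\}$, then $Z=0$.
Let $R$ be a null projection which commutes with every $P_t$ and has $RZ=0$.
We claim that $I-R-Z$ is a sum of $2r$ projections $q$, each commuting with every $P_t$, such that each $R+q$ is null.

Let $K=(I-R-Z)H$ and $J=2R-I$.
Apply Lemma~\ref{L:small} to an orthonormal basis of $K\cap H_a$, each vector of which lies in an atom.
By (c), this splits the projection onto $K\cap H_a$ into $r$ projections of the required kind.

Next apply Lemma~\ref{L:sample} to $K\cap H_c$, and apply Lemma~\ref{L:small} to the isometry $Vf^1$.
For the resulting partition, Lemma~\ref{L:sample}(2) gives $K\cap H_c=K_1\oplus\dots\oplus K_r$ and isometries $w_i$.
Fix $i$ and put $g=Vf^1w_i$. Let $\iota$ be the inclusion of $K_i$ in $H$.
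Since $g$ has range in $ZH$, the operators
\[
 g_\beta=(\cos\beta)g+(\sin\beta)\iota,\qquad0\le\beta\le\tfrac\pi2,
\]
are isometries of $K_i$ into $(I-R)H$. By Remark~\ref{R:tri}, $g_\beta:K_i\to H_\N$ and its adjoint are $\ep$-triangular.
So $J+2g_\beta g_\beta^*$ is within $4\ep$ of $\T(\N)$, and is admissible.
As $gg^*\le(Vf^1)\Pi_{\sigma_i}(Vf^1)^*$, fact (c) shows that $R+gg^*$ is null.
By (b), so is $R+\iota\iota^*=R+P_{K_i}$. This proves the claim.

\smallskip
\emph{Step 3: the contradiction.}
One of the $2r$ projections in Step 2 satisfies $\mu(q)\ge\mu(I-R-Z)/2r$.
Start from $R=0$, and repeatedly replace $R$ by $R+q$.
Since $r$ does not change, after $m$ steps we have a null projection $R$ with
\[
 \mu(I-R)\le\mu(Z)+\big(1-\tfrac1{2r}\big)^m .
\]
For large $m$, this contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that $\N$ satisfies the hypothesis of Proposition~\ref{P:full}.
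The idempotents of Proposition~\ref{P:corners} generate a full ideal of $\A$, which must be $\A$.
So $I$ is a finite sum $\sum_lA_lE_{i_l}B_l$ with $A_l,B_l\in\A$. For every $X\in\T(\M)$,
\[
 X=\sum_{l,m}A_l\big(E_{i_l}B_lXA_mE_{i_m}\big)B_m\in\A .
\]
Thus $\A=\T(\M)$.

In general, write $H_c$ as a direct sum of separable parts, and apply the Similarity theorem to each part and its infinite ampliation.
This gives an invertible operator $G:H\to H_a\oplus H_c^{(\infty)}$, as close to a unitary as we wish, with
\[
 GN=(N\cap H_a)\oplus(N\cap H_c)^{(\infty)}\qquad\text{for }N\in\N .
\]
The nest $G\N$ satisfies the hypothesis of Proposition~\ref{P:full}, and we may arrange that
\[
 d(G\A G^{-1},\T(G\N))\le\|G\|^2\|G^{-1}\|^2\,d(\A,\T(\N))<1 .
\]
So $G\A G^{-1}$ is a nest algebra. Hence $\A$ is weak-$*$ closed, and again $\A=\T(\M)$.

Theorem~\ref{T:formula} now gives $d(\M,\N)=\sin\alpha$.
Since $S\T(\N)S^{-1}=\T(\M)$ exactly when $S\N=\M$, Theorem~\ref{T:nests} completes the proof.
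\end{proof}

\begin{rem}
Neither hypothesis of Theorem~\ref{T:main} can be relaxed.
Every algebra, for example $\bC I$, is at distance at most 1 from $\T(\N)$, and a proper norm dense subalgebra of $\T(\N)$ is at distance $0$.
Note also that the optimal similarity satisfies
\[
 \tfrac12\,d(\A,\T(\N))\le\|S-I\|\le\tfrac1{\sqrt2}\,d(\A,\T(\N)).
\]
Nests in $\bC^2$ realize every value of $\alpha$, so both constants are best possible.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
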